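\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\G}{\mathbf G}
\newcommand{\M}{\mathbf M}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\mt}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\ph}{\varphi}
\newcommand{\an}{\mathrm{an}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\hl}{\mathrm{HL}}
\newcommand{\quo}{\backslash}
\DeclareMathOperator{\Ad}{Ad}
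\DeclareMathOperator{\rk}{rk}

\title{A direct proof of the Hodge locus bound for period images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Khelifa's bound on the dimension of the period image of a polarized integral variation of Hodge structures whose generic Hodge datum has level at least $3$ and $\Q$-simple derived group. The proof rests on classical Hodge theory and two short lemmas, both proved in full. It makes no use of the distribution of Hodge loci, of o-minimality or of root systems. It also shows that only the horizontal part of the codimension of a sub-datum matters. For period domains of weight $w\geqslant 3$ the method gives the bound $h^{w-1,1}$, which Calabi-Yau hypersurfaces attain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
Consider a smooth irreducible quasi-projective complex variety $S$ carrying a polarized integral variation of pure Hodge structures $\V$. We write $(\G,D)$ for its generic Hodge datum and $\ph:S^\an\to\Gamma\quo D$ for its period map, where $\Gamma\subset\G(\Q)$ is any arithmetic lattice containing the monodromy. This setting is in force in all the statements below. Put $G=\G^\der(\C)$ and let $\g$ be its Lie algebra. Each point $x\in D$ gives a grading and a filtration
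\[
\g=\bigoplus_{k\in\Z}\g^k,\qquad \g^k=\g_x^{k,-k},\qquad F^p\g=\bigoplus_{k\geqslant p}\g^k .
\]
The tangent spaces to the period image are abelian subspaces of $\g^{-1}$. For period domains this local constraint bounds $\dim\ph(S^\an)$ by a quadratic expression in the Hodge numbers \cite{ckt}. Khelifa \cite{khelifa} discovered that the algebraicity of $S$ and the genericity of $(\G,D)$ impose another bound, which is often much smaller.

\begin{definition}[\cite{bku}, \cite{khelifa}]
Suppose that $\G^\der$ is $\Q$-simple. The \textit{level} of $(\G,D)$ is $\max\{k:\g^k\neq0\}$. Its \textit{Hodge locus bound} is
\[
m_\hl(\G,D)=\inf_{(\M,D_M)\subsetneq(\G,D)}\big[\dim D-\dim D_M\big]-1,
\]
with $(\M,D_M)$ running through the strict Hodge sub-data and $\inf\emptyset=+\infty$.
\end{definition}

\begin{theorem}[{Khelifa, \cite[Thm. 1.4]{khelifa}}]\label{main}
If $\G^\der$ is $\Q$-simple and $(\G,D)$ has level at least $3$, then
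\[
\dim\ph(S^\an)\leqslant m_\hl(\G,D).
\]
\end{theorem}

The proof in \cite{khelifa}, which is the only one we know of, plays two substantial results against each other.
\begin{enumerate}
\item If the bound fails, then rational translates of some $D_M$ meet the period image in the expected dimension. This comes from the density theorems of Eterovi\'c-Scanlon \cite{es} and Khelifa-Urbanik \cite{ku}. They rely on the theory of weakly special subvarieties and on the Ax-Schanuel theorem for period maps, which was proved by o-minimal methods in \cite{bt} and can also be deduced from \cite{bcfn}, see \cite{bt2}.
\item In level at least $3$ no such intersection exists. This comes from Baldi-Klingler-Ullmo \cite[Sect. 7]{bku}. One first shows that $\g$ is generated in level $1$, and then analyzes its root system. The later account by Griffiths \cite{griffiths} also takes these two steps.
\end{enumerate}
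In this note we prove Theorem \ref{main} without either result.

\subsection{Bounds in higher level}
We replace (1) by the following statement. It involves no Hodge locus, and the subgroup in it need not be defined over $\Q$.

\begin{theorem}\label{general}
Suppose that $\G^\der$ is $\Q$-simple and fix $x\in D$. Let $M\subset G$ be a connected complex algebraic subgroup whose Lie algebra $\mt$ satisfies $F^{-1}\g+\mt\neq\g$. Then
\[
\dim\ph(S^\an)\leqslant\dim\frac{F^{-1}\g+\mt}{F^0\g+\mt}.
\]
\end{theorem}

To prove it, we multiply the period matrices of $\V$ on the right by elements of $M$. Griffiths transversality prevents the resulting map to $G$ from being a submersion anywhere. If the period image were too large, a fibre of this map would contain a Hodge generic disc on which $\ph$ is not constant. Lemma \ref{gauss} shows that such a disc forces the map to be a submersion somewhere.

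We replace (2) by Lemma \ref{lie}, which checks the hypothesis of Theorem \ref{general} for strict sub-data. The point is that $\mt$ acts faithfully on $\g/\mt$, whereas an operator of degree at least $3$ kills any module concentrated in degrees $-1,0,1$.

Several ideas are borrowed. Lemma \ref{gauss} is a special case of the Ax-Schanuel theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo, and its mechanism is theirs: the image of the connection form is a constant Lie subalgebra \cite[Sect. 3]{bcfn}. We obtain this from the constant rank theorem, which is also used in the treatment of \cite[Thm. 4.1]{expconn}. Bundles of frames are the usual way to apply that mechanism in Hodge theory \cite{bt2}. Moving a translate of $D_M$ through a Hodge generic point is the idea behind \cite{es} and \cite{ku}, and horizontal codimensions appear in \cite{klingler}. The faithfulness used in Lemma \ref{lie} is a standard fact on reductive homogeneous spaces. Our contribution is the direct route through Theorem \ref{general}, and the use of this faithfulness in place of both steps of (2).

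\subsection{Sharpness}
The freedom in the choice of $M$ also shortens the estimates for period domains. Following \cite{khelifa}, we call $(\G,D)$ a \textit{period datum} of weight $w$ if $\G$ is the connected group of similitudes of a rational bilinear space $(W,\psi)$ and $D$ is a period domain of weight $w$ Hodge structures on $W$ polarized by $\psi$. We normalize the Hodge numbers by $h^{w,0}\neq0$ and $h^{p,q}=0$ for $p>w$. The group $\G^\der$ is $\Q$-simple as soon as $w$ is odd or $\dim W\geqslant5$.

\begin{corollary}\label{period}
If $(\G,D)$ is a period datum of weight $w\geqslant3$ and $\G^\der$ is $\Q$-simple, then
\[
\dim\ph(S^\an)\leqslant h^{w-1,1}.
\]
\end{corollary}

\begin{proposition}\label{sharp}
For every $w\geqslant3$, equality holds in Corollary \ref{period} for the primitive middle cohomology of the universal family of smooth hypersurfaces of degree $w+2$ in $\mathbb P^{w+1}$.
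\end{proposition}

For $w=4$ this recovers the maximality of the variation of sextic fourfolds \cite[Prop. 1.6]{khelifa}. For $w\geqslant5$ the explicit bounds of \cite[Thm. 1.5]{khelifa} are strictly larger on these families. The whole proof of Theorem \ref{main} is in Section \ref{secproof} and does not use these two complements.

\subsection{Notations}
\begin{itemize}
\item \textit{Groups:} Bold letters denote $\Q$-algebraic groups and italic letters complex groups. The group of a Hodge datum is connected and reductive by definition. Lie algebras are complex unless they carry the subscript $\Q$.
\item \textit{Covers:} The universal cover of a smooth irreducible variety $Z$ is written $\widetilde Z$.
\item \textit{Discs:} A disc in a complex manifold is a holomorphic map from an open disc $\Delta\subset\C$. By the identity theorem, the Zariski closure of a disc in an algebraic variety is irreducible, and it does not change when $\Delta$ is replaced by any smaller disc.
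\end{itemize}

\section{(Non)-submersivity of period matrices and dimension of period images}\label{secproof}

In this section $\G^\der$ is $\Q$-simple. We trivialize $\V_\Q$ on $\widetilde S$, with fibre $V$. This gives an inclusion $\G\subset\mathbf{GL}(V)$, the monodromy representation $\rho$, and a $\rho$-equivariant lift $\widetilde\ph:\widetilde S\to D$ of $\ph$. The dimension of $\ph(S^\an)$ is the maximal rank of $d\widetilde\ph$. At every point of $\widetilde S$ the Mumford-Tate group is contained in $\G$. The points where the inclusion is strict form a countable union of strict closed analytic subsets, and the other points are called Hodge generic.

We use three classical theorems. They hold for every polarized integral variation on a smooth irreducible quasi-projective variety.
\begin{itemize}
\item[(H1)] The associated flat bundle $(\mathcal V,\nabla)$ has an algebraic structure for which $\nabla$, the Hodge subbundles, and the global flat sections of all bundles $\mathcal V^{\otimes a}\otimes(\mathcal V^\vee)^{\otimes b}$ are algebraic (\cite[II.5.9]{deligne}, \cite[(4.13)]{schmid}).
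\item[(H2)] The identity component of the Zariski closure of the monodromy group is a normal $\Q$-subgroup of the derived group of the generic Mumford-Tate group (\cite[Thm. 1]{andre}).
\item[(H3)] If the monodromy group is finite, the period map is constant (\cite[(7.23)]{schmid}, applied on a finite cover).
\end{itemize}
By (H2), after passing to a finite \'etale cover of $S$ we may assume that $\rho$ takes values in $G$. This changes neither $\widetilde\ph$ nor $(\G,D)$.

\subsection{Period matrices}\label{frames}
Fix $x\in D$. The stabilizer $P\subset G$ of its Hodge filtration is parabolic, hence connected, and has Lie algebra $F^0\g$. The domain $D$ is open in the flag variety $G/P=G\cdot x$. Set
\[
\widehat Q=\{(s,g)\in\widetilde S\times G: g\cdot x=\widetilde\ph(s)\},\qquad Q=\pi_1(S)\quo\widehat Q,
\]
where $\gamma(s,g)=(\gamma s,\rho(\gamma)g)$. These are holomorphic principal $P$-bundles over $\widetilde S$ and $S^\an$, so they are connected manifolds. The $\g$-valued form $\alpha=g^{-1}dg$ descends to $Q$.

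Both $Q$ and $\alpha$ are algebraic. Indeed, being reductive, $G$ is the subgroup of $\mathrm{GL}(V_\C)$ fixing certain tensors $t_i$ \cite[Prop. 3.1]{hodgecycles}. These are invariant under monodromy, so they define global flat sections $t_i(s)$. Then $Q$ is the set of frames $V_\C\xrightarrow{\sim}\mathcal V_s$, $s\in S$, which carry each $t_i$ to $t_i(s)$ and the filtration of $x$ to that of $\mathcal V_s$. The form $\alpha$ is the matrix of $\nabla$ in the tautological frame. By (H1), $Q$ is Zariski closed in the frame bundle of $\mathcal V$, hence quasi-projective, and $\alpha$ is algebraic.

The tangent vectors to $\widehat Q$ at $(s,g)$ are the pairs $(\xi,gX)$, with $\xi\in T_s\widetilde S$ and $X\in\g$, such that
\begin{equation}\label{tangent}
g^{-1}d\widetilde\ph(\xi)=X \bmod F^0\g\qquad\text{in } T_xD=\g/F^0\g .
\end{equation}
On such a vector $\alpha$ takes the value $X$. Using Griffiths transversality, we see that the image $A\subset\g$ of $\alpha$ at $(s,g)$ satisfies
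\begin{equation}\label{image}
F^0\g\subset A\subset F^{-1}\g,\qquad \dim A/F^0\g=\rk d_s\widetilde\ph .
\end{equation}

\subsection{Criteria for (non)-submersivity}
The first lemma produces submersions. It involves no Hodge theory, and uses only that $G$ is connected and semisimple.

\begin{lemma}[after \cite{bcfn}]\label{gauss}
Let $Z$ be a smooth irreducible complex variety, $\sigma:\pi_1(Z)\to G$ a homomorphism with Zariski dense image, and $f:\widetilde Z\to G$ a holomorphic map with $f(\gamma z)=\sigma(\gamma)f(z)$. Assume that the form $\omega=f^{-1}df$ on $Z$ is algebraic and pulls back to zero on a Zariski dense disc. Then $\omega(T_zZ)=\g$ for general $z\in Z$.
\end{lemma}

\begin{proof}
Removing a strict closed subvariety from $Z$ does not change the image of $\sigma$. After doing so and shrinking the disc, we may assume that $\omega$ has constant rank $r$. Near a point of the disc, the constant rank theorem makes a branch of $f$ a submersion onto a locally closed submanifold $N\subset G$. There we have
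\begin{equation}\label{gaussmap}
\omega(T_zZ)=f(z)^{-1}\,T_{f(z)}N .
\end{equation}
The right-hand side depends only on $f(z)$, which is constant along the disc. So the algebraic map $z\mapsto\omega(T_zZ)$ from $Z$ to the Grassmannian $\mathrm{Gr}(r,\g)$ is constant on a Zariski dense set. It is therefore constant, with value $\h$ say.

By \eqref{gaussmap}, $\h$ is the space of left-invariant vector fields tangent to $N$, so it is a Lie subalgebra. Let $H\subset G$ be the corresponding connected immersed subgroup. As $\omega$ takes values in $\h$ and $\widetilde Z$ is connected, $f(\widetilde Z)$ lies in a single coset $aH$. Hence $aHa^{-1}$ contains every $\sigma(\gamma)=f(\gamma z)f(z)^{-1}$, and it is Zariski dense. Its Lie algebra is then stable under $\Ad(G)$, so it is a sum of simple factors of $\g$. Thus $aHa^{-1}$ is Zariski closed as well, and $H=G$.
\end{proof}

The second lemma provides the obstruction to submersivity.

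\begin{lemma}\label{lie}
Assume that $(\G,D)$ has level $\ell\geqslant3$. Let $(\M,D_M)$ be a strict Hodge sub-datum, $x\in D_M$, and $\mt$ the Lie algebra of $\M^\der(\C)$. Then $F^{-1}\g+\mt\neq\g$.
\end{lemma}

\begin{proof}
First, $\mt\neq\g$. Otherwise $\M$ contains $\G^\der$ and is normal in $\G$, so all points of $D$, being conjugate to $x$, factor through $\M_\R$. A Hodge generic point then gives $\M=\G$, and so $D_M=D$.

Since $\M$ is reductive, there is an $\M$-stable decomposition $\g_\Q=\mt_\Q\oplus\n_\Q$. Both summands are Hodge substructures, because $x$ factors through $\M_\R$. The kernel of the action of $\mt_\Q$ on $\n_\Q$ is an ideal of $\mt_\Q$ which commutes with $\n_\Q$. It is thus a strict ideal of the simple algebra $\g_\Q$, and it vanishes. So $\mt$ acts faithfully on $\n$.

Suppose that $F^{-1}\g+\mt=\g$. Then $\n^k=0$ for $k\leqslant-2$, and Hodge symmetry gives $\n=\n^{-1}\oplus\n^0\oplus\n^1$. It follows that $\mt^\ell=\g^\ell\neq0$, and that $[\mt^\ell,\n^k]\subset\n^{k+\ell}=0$ for $k=-1,0,1$. This contradicts faithfulness.
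\end{proof}

\subsection{Period dimensions}

\begin{proof}[Proof of Theorem \ref{general}]
Consider the $\rho$-equivariant map
\[
f:\widehat Q\times M\to G,\qquad f(s,g,m)=gm .
\]
The form $\omega=f^{-1}df=\Ad(m)^{-1}\alpha+m^{-1}dm$ descends to an algebraic form on $Q\times M$. By \eqref{image}, its image at any point lies in $\Ad(m)^{-1}(F^{-1}\g+\mt)$. So $\omega$ is nowhere surjective.

Suppose that the stated inequality fails. By Baire's theorem we can pick $y=(s,g,m)$ such that $s$ is Hodge generic and both $d_s\widetilde\ph$ and $d_yf$ have maximal rank. By \eqref{image}, the natural map
\[
A/F^0\g\longrightarrow(F^{-1}\g+\mt)/(F^0\g+\mt)
\]
has a non-zero kernel, for dimension reasons. As $F^0\g\subset A$, this gives an element $X\in A\cap\mt$ outside $F^0\g$. Choose $\xi$ such that $(\xi,gX)$ is tangent to $\widehat Q$. Then $d\widetilde\ph(\xi)\neq0$ by \eqref{tangent}, while $d_yf$ kills $(\xi,gX,-Xm)$. Since $f$ has constant rank near $y$, this vector is tangent to a disc $\Delta$ through $y$ on which $f$ is constant. The period map is not constant on $\Delta$.

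Let $Z$ be the smooth locus of the Zariski closure of the image of $\Delta$ in $Q\times M$. A strict closed analytic subset of $\Delta$ is countable, and $s$ is Hodge generic. Hence all but countably many points of $\Delta$ map into $Z$ and lie over Hodge generic points. Replace $\Delta$ by a small disc around one of them. We now have a Zariski dense disc in $Z$ on which $\omega$ pulls back to zero. Moreover, the pull-back of $\V$ to $Z$ has generic Mumford-Tate group $\G$ and non-constant period map. By (H2), (H3) and the $\Q$-simplicity of $\G^\der$, its monodromy is Zariski dense in $G$.

Lift the inclusion $Z\subset Q\times M$ to a map $\widetilde Z\to\widehat Q\times M$ and compose with $f$. The composite is equivariant for this monodromy, so Lemma \ref{gauss} shows that $\omega$ is surjective at some point of $Z$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
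Let $(\M,D_M)$ be any strict Hodge sub-datum. Take $x\in D_M$ and $M=\M^\der(\C)$. The tangent space $T_xD_M$ is the image of $\mt$ in $T_xD=\g/F^0\g$. By Lemma \ref{lie} we have $F^{-1}\g+\mt\neq\g$, so Theorem \ref{general} gives
\[
\dim\ph(S^\an)\leqslant\dim\frac{F^{-1}\g+\mt}{F^0\g+\mt}<\dim\frac{\g}{F^0\g+\mt}=\dim D-\dim D_M .\qedhere
\]
\end{proof}

\begin{remark}
Since $\mt$ is graded, the first inequality reads $\dim\ph(S^\an)\leqslant\dim\g^{-1}-\dim\mt^{-1}$. Thus only the horizontal codimension of $D_M$ counts. To compare with \cite{khelifa}, note that the fibre $f^{-1}(a)$ projects onto the set of $s$ with $\widetilde\ph(s)\in aM\cdot x$. Hodge loci arise from rational $a$. We never need $a$ to be rational, or even real, which is why no existence theorem for Hodge loci is required.
\end{remark}

\section{The bound for period data}

A single choice of $M$ covers the orthogonal and the symplectic case.

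\begin{proof}[Proof of Corollary \ref{period}]
Fix $x\in D$ and a non-zero vector $v\in W_x^{w,0}$. Let $M$ be the identity component of the subgroup of $G$ fixing $v$. The map $X\mapsto Xv$ identifies $\g/\mt$ with $\g v$. If $w$ is odd, then $\g=\mathfrak{sp}(W_\C)$ and $\g v=W_\C$. If $w$ is even, then $\g=\mathfrak{so}(W_\C)$ with $\dim W\geqslant3$, and $\g v=v^\perp$. In both cases $\dim\g v>\frac12\dim W$.

On the other hand $(F^{-1}\g)v\subset W_x^{w,0}\oplus W_x^{w-1,1}$. Since $w\geqslant3$, this space meets its complex conjugate trivially, so its dimension is at most $\frac12\dim W$. Therefore $F^{-1}\g+\mt\neq\g$, and Theorem \ref{general} yields
\[
\dim\ph(S^\an)\leqslant\dim\frac{(F^{-1}\g)v}{(F^0\g)v}\leqslant\dim\g^{-1}v\leqslant h^{w-1,1}.\qedhere
\]
\end{proof}

\section{Maximality of the universal variations of Calabi-Yau hypersurfaces}

The computation below is classical. For even $w$ it is also carried out in \cite[Sect. 4]{khelifa}.

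\begin{proof}[Proof of Proposition \ref{sharp}]
Let $U$ be the space of smooth hypersurfaces of degree $w+2$ in $\mathbb P^{w+1}$, and let $R$ be the Jacobian ring of some $u\in U$. Griffiths' residue theory \cite[Ch. 6]{voisin} identifies $H^{w-q,q}_{\mathrm{prim}}$ with $R_{q(w+2)}$. It also shows that the differential of the period map is the surjection $T_uU\to R_{w+2}$ followed, up to non-zero constants, by multiplication in $R$. Multiplication on $R_0=\C$ is already injective on $R_{w+2}$. So $h^{w,0}=1$ and the period image has dimension
\[
\dim R_{w+2}=h^{w-1,1}=\binom{2w+3}{w+1}-(w+2)^2 .
\]
The connected algebraic monodromy group of the family is the full symplectic or special orthogonal group of the primitive cohomology \cite{beauville}. Hence the generic Hodge datum is a period datum with $\Q$-simple derived group, and Corollary \ref{period} applies to it.
\end{proof}

\end{document}
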